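\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sn}{\operatorname{sn}}

\title[Connected sums of the $(2,1)$-cable of the figure-eight knot]{Connected sums of the $(2,1)$-cable of the figure-eight knot, without Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fukumoto and Taniguchi proved that the connected sums of three and of six copies of the $(2,1)$-cable of the figure-eight knot have stabilizing number at least two and at least three, respectively. We give a short proof that uses neither Floer theory nor Stolz's theorem on the level of real projective spaces. The obstruction is the parity of a single integer attached to a closed spin $4$-manifold with an involution.
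\end{abstract}

\maketitle

\section{Introduction}

Let $K=(4_1)_{(2,1)}$ be the $(2,1)$-cable of the figure-eight knot. Although $K$ is algebraically slice, Dai, Kang, Mallick, Park, and Stoffregen \cite{DKMPS} showed that it has infinite order in the smooth concordance group. Aceto, Castro, Miller, Park, and Stipsicz \cite{ACMPS} then deduced its non-sliceness from a genus bound of Bryan \cite{Br98}. (See \cite{KPT25} for other cables and further references.)

This note gives a simpler proof of the following theorem of Fukumoto and Taniguchi.

\begin{thm}[{\cite[Theorem 1.1]{FT25}}]\label{main}
The knot $\#_3K$ bounds no smooth null-homologous disk in a punctured $S^2\times S^2$, and the knot $\#_6K$ bounds no such disk in a punctured $\#_2S^2\times S^2$.
\end{thm}

Write $\sn(J)$ for the \emph{stabilizing number} of a knot $J$, the least $l$ such that $J$ bounds a smooth null-homologous disk in a punctured $\#_lS^2\times S^2$. The theorem then says that $\sn(\#_3K)\ge2$ and $\sn(\#_6K)\ge3$.

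\begin{rem}
The only property of $K$ used to prove Theorem~\ref{main} is the existence of the annulus of \cite{ACMPS}, recalled in Section~\ref{proofs}. So the proof also covers the other cables described in \cite[Remark 1.2]{FT25}.
\end{rem}

The argument in \cite{FT25} applies the refined real $10/8$-inequality of Konno, Miyazawa, and Taniguchi \cite{KMT} to a $4$-manifold bounded by a sum of lens spaces. That inequality rests on the real Seiberg--Witten Floer homotopy type, the relative Bauer--Furuta invariant, an equivariant desuspension, and the Borsuk--Ulam theorem of Stolz \cite{St89} and Crabb \cite{Cr89}. To apply it, one also needs the value of the real kappa invariant on sums of lens spaces.

None of this is used here. We reduce to the $6$-fold sum and close up the surface, so that the only gauge theory needed is compactness for the Seiberg--Witten equations on a closed manifold. The equations give a $\Z_4$-equivariant map whose $K$-theoretic degree has character $(0,2,0,2)$. The trivial representation thus occurs exactly once in the degree. But it must occur an even number of times, because of the same factor of two that appears in Rokhlin's theorem.

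The ingredients have the following sources. Closing up the surface is the device of \cite{ACMPS}. The equivariant map is Kato's real version \cite{Ka22} of Furuta's finite-dimensional approximation \cite{Fu01}. Computing the degree by characters is due to tom Dieck, and was used in this setting by Bryan \cite{Br98}, Kato \cite{Ka22}, and Konno \cite{Ko24}. The idea of replacing Stolz's theorem by a $KO$-theoretic degree is due to Furuta and Kametani \cite{FK05}, who carried it out for $\mathrm{Pin}(2)$. What we add is the observation that Theorem~\ref{main} needs only one case of the $\Z_4$-equivariant problem, and that this case is a parity check.

The same argument recovers the second theorem of \cite{FT25}.

\begin{thm}[{\cite[Theorem 1.3]{FT25}}]\label{involution}
Let $Y$ be the double cover of $S^3$ branched along $K$, with deck transformation $\tau$. Let $(m,l)$ be $(3,1)$ or $(6,2)$, and let $X$ be a smooth compact $\Z_2$-homology $4$-ball with boundary $\#_mY$. Then no smooth involution of $X\#(\#_lS^2\times S^2)$ restricts to $\#_m\tau$ on the boundary.
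\end{thm}

\section{Proof of the main theorems}\label{proofs}

For an orientation-preserving involution $\iota$ of a compact oriented $4$-manifold $Z$, put
\[
b(Z,\iota)=b^+(Z)-b^+(Z/\iota).
\]
This is the maximal dimension of a positive definite subspace of $H^2(Z;\R)$ on which $\iota^*=-1$. Both theorems follow from the next statement, which we prove after deducing Theorem~\ref{main} from it.

\begin{prop}\label{closed}
Let $Z$ be a closed connected smooth spin $4$-manifold with $H_1(Z;\Z_2)=0$ and $\sigma(Z)=-96$. Let $\iota$ be a smooth orientation-preserving involution of $Z$ whose fixed set has a $2$-dimensional component. Then $b(Z,\iota)\ge9$.
\end{prop}

We use the classical formulas for branched covers (see \cite{Ro71}, \cite{Na00}, \cite[Section 4]{Br98}). Let $F$ be a closed connected oriented surface in a closed simply connected $4$-manifold $M$, with $[F]=2w$ for a characteristic class $w\in H_2(M;\Z)$. Then the double cover $Z$ of $M$ branched along $F$ is spin, and
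\begin{equation}\label{cover}
H_1(Z;\Z_2)=0,\qquad \sigma(Z)=2\sigma(M)-2w^2,\qquad \chi(Z)=2\chi(M)-\chi(F).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
The boundary sum of two copies of a null-homologous disk for $\#_3K$ in a punctured $S^2\times S^2$ is a null-homologous disk for $\#_6K$ in a punctured $\#_2S^2\times S^2$. So it suffices to rule out a disk $\Delta$ of the second kind.

By \cite[proof of Theorem 2.1]{ACMPS}, the twice-punctured $2\C P^2$ contains a smooth annulus of class $(2,6)$ from $K$ to the torus knot $T(2,-19)$. Fill in the second puncture, and cap off the torus knot by its Seifert surface of genus $9$. The boundary sum of six copies of the result is a surface $S$ of genus $54$ in a punctured $12\C P^2$. Gluing $S$ to $\Delta$ along $\#_6K$ gives a closed surface
\[
F\subset M=12\C P^2\#(\#_2S^2\times S^2),\qquad g(F)=54,\qquad [F]=2w,
\]
where $w=(1,3,\dots,1,3;0,0,0,0)$. The class $w$ is characteristic and $w^2=60$. By \eqref{cover}, the branched double cover $Z$ is spin, $H_1(Z;\Z_2)=0$, and
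\[
\sigma(Z)=24-120=-96,\qquad \chi(Z)=36+106=142.
\]
Hence $b_2(Z)=140$ and $b^+(Z)=22$. Since $b^+(M)=14$, the deck transformation $\iota$ has $b(Z,\iota)=8$. This contradicts Proposition~\ref{closed}.
\end{proof}

For the proposition we need Bott periodicity in the following form \cite{ABS,At68} (see also \cite[Sections 2 and 3]{FK05}). Here $G$ is a finite group, $K$-theory has compact supports, and a class is called \emph{real} if it is the complexification of a class in $KO_G$.
\begin{enumerate}
\item[(B1)] For a unitary representation $U$ of $G$, the $R(G)$-module $K_G(U)$ is free on the Bott class $t_U$. One has $t_{U\oplus U'}=t_Ut_{U'}$, and the restriction of $t_U$ to the origin has character $g\mapsto\det(1-g\,|\,U)$.
\item[(B2)] If $G$ acts on $U$ with determinant $1$ and $4$ divides $\dim_\C U$, then $t_U$ is the complexification of the spin Bott class in $KO_G(U)$. Multiplication by the latter is an isomorphism $KO_G(\R^d)\to KO_G(U\times\R^d)$ for all $d\ge0$.
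\item[(B3)] The image of the complexification map $KO(\R^4)\to K(\R^4)=\Z$ is $2\Z$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{closed}]
Suppose that $b=b(Z,\iota)\le8$. Let $G=\langle j\rangle\cong\Z_4$. Let $A$ and $B$ be the representations on $\C^2$ in which $j$ acts by $-1$ and by $\operatorname{diag}(i,-i)$, respectively. Both have determinant $1$.

\smallskip
\noindent\emph{Step 1: there is a proper continuous $G$-map}
\[
f\colon V=A^{r}\oplus B^{s+3}\longrightarrow W=A^{r+2}\oplus B^{s}
\]
\emph{for some even $r,s\ge0$.}
This is the construction of \cite[Sections 4.2 and 5.2]{Ka22}, which we recall. Choose an $\iota$-invariant metric. The Seiberg--Witten map of the spin structure is
\[
L+Q\colon i\ker d^*\oplus\Gamma(S^+)\longrightarrow i\Omega^+\oplus\Gamma(S^-),
\]
where $L=d^+\oplus D$, with $D$ the Dirac operator, and $Q$ is quadratic. Complete the source in $L^2_4$ and the target in $L^2_3$. Then $L$ is Fredholm and $Q$ is compact. Since $b_1(Z)=0$, the zero set of $L+Q$ is compact \cite{Fu01}, so it lies in an open ball about $0$ of some radius $R$.

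The map commutes with $j$, acting on spinors as a quaternion and on forms by $-1$. The spin structure is unique, so $\iota$ has a lift $\tilde\iota$, which commutes with $j$, $L$ and $Q$. At a point of a fixed surface, $d\iota$ is a rotation of one plane by $\pi$, so $\tilde\iota^{\,2}=-1$ on spinors. Thus $I=j\tilde\iota$ is an involution, and we restrict $L+Q$ to a $G$-map $\mathcal V\to\mathcal W$ between the $I$-fixed subspaces.

Let $\tilde\R$ and $\tilde\C$ be the real representations $\R$ and $\C$ on which $j$ acts by $-1$ and by $i$. Forms contribute copies of $\tilde\R$, and spinors contribute copies of $\tilde\C$. On forms $I=-\iota^*$, so the restricted $d^+$ is injective with cokernel $\tilde\R^b$. On spinors $I$ is antilinear, so the real index of the restricted $D$ is the complex index of $D$, namely $-\sigma(Z)/8=12$. Hence $L\colon\mathcal V\to\mathcal W$ has equivariant index $6\tilde\C-b\tilde\R$.

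Take increasing finite-dimensional $G$-subspaces $W_k\subset\mathcal W$ with dense union and with $W_k+L(\mathcal V)=\mathcal W$. Let $p_k$ be the orthogonal projection to $W_k$, and put $V_k=L^{-1}(W_k)$. For large $k$, the map $L+p_kQ\colon V_k\to W_k$ has no zero of norm $R$. Indeed, given such zeros $v_k$ for infinitely many $k$, we may assume that $Q(v_k)$ converges. Then $Lv_k=-p_kQ(v_k)$ converges. As $L$ is Fredholm, a subsequence of the $v_k$ converges, and its limit is a zero of $L+Q$ of norm $R$, which is impossible.

Normalizing gives a $G$-map between the unit spheres of $V_k$ and $W_k$. By the index computation, its radial extension is a proper $G$-map
\[
\tilde\R^{a}\oplus\tilde\C^{n+6}\longrightarrow\tilde\R^{a+b}\oplus\tilde\C^{n}\subset\tilde\R^{a+8}\oplus\tilde\C^{n}
\]
for some $a,n\ge0$. After taking the product with an identity map, we may assume that $8\mid a$ and $4\mid n$. Since $A\cong\tilde\R^4$ and $B\cong\tilde\C^2$ as real representations, this is the required $f$.

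\smallskip
By (B1), $f^*t_W=\alpha\,t_V$ for a unique $\alpha\in R(G)$. Let $\alpha_0\in\Z$ be the multiplicity of the trivial representation in $\alpha$.

\smallskip
\noindent\emph{Step 2: $\alpha_0=1$.}
For $g\in G$, let $f^g\colon V^g\to W^g$ be the map of fixed subspaces. Define $d_g\in\Z$ by $(f^g)^*t_{W^g}=d_g\,t_{V^g}$ in non-equivariant $K$-theory. Restrict the equation $f^*t_W=\alpha\,t_V$ to the group $\langle g\rangle$ and the subspace $V^g$, and evaluate characters at $g$. By (B1), this gives tom Dieck's formula
\[
\alpha(g)\det(1-g\,|\,V/V^g)=d_g\det(1-g\,|\,W/W^g).
\]
The determinants are non-zero. For $g=1$ and $g=j^2$, the spaces $V^g$ and $W^g$ have different dimensions. A map between even spheres of different dimensions is zero on reduced $K$-theory, by the Chern character, so $d_g=0$ and $\alpha(g)=0$. For $g=j^{\pm1}$ we have $V^g=W^g=0$, so $d_g=1$. In this case $\det(1-g\,|\,A)=4$ and $\det(1-g\,|\,B)=2$, so $\alpha(g)=4^2/2^3=2$. Therefore
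\[
\alpha_0=\tfrac14(0+2+0+2)=1.
\]

\smallskip
\noindent\emph{Step 3: $\alpha_0$ is even.}
Let $E=\C^2=\R^4$ with the trivial action. Since $r+s$ is even, (B2) applies to $W$, $E\oplus E$ and $V\oplus E$. By the first two cases, the class
\[
(f^*t_W)\,t_{E\oplus E}=t_{V\oplus E}\cdot\alpha\,t_E
\]
is real. By the third, it equals $t_{V\oplus E}\cdot\xi$ for a real class $\xi\in K_G(E)$, and (B1) forces $\xi=\alpha\,t_E$. As $G$ acts trivially on $E$, we may pass to the $G$-fixed subbundles, an operation which commutes with complexification. So $\alpha_0t_E\in K(\R^4)$ is real, and $\alpha_0$ is even by (B3). This contradicts Step 2.
\end{proof}

\begin{rem}
For $\#_mK$ in a punctured $\#_2S^2\times S^2$, the same construction gives $\sigma(Z)=-16m$ and $b(Z,\iota)=m+2$. When $m\equiv6\pmod 8$, the three steps apply with $V=A^r\oplus B^{s+m/2}$ and $W=A^{r+(m+2)/4}\oplus B^s$, and show that $\sn(\#_mK)\ge3$. This bound also appears within the proof in \cite{FT25}.
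\end{rem}

\begin{proof}[Proof of Theorem~\ref{involution}]
An equivariant boundary sum of two copies reduces the case $(3,1)$ to the case $(6,2)$. So suppose that $\#_6\tau$ extends over $N=X\#(\#_2S^2\times S^2)$.

Let $P$ be the double cover of the punctured $12\C P^2$ branched along the surface $S$ above. Its boundary is the $\Z_2$-homology sphere $\#_6Y$. Cap off $S$ by a Seifert surface of $\#_6K$ pushed into $D^4$. The branched cover of this cap has signature $\pm\sigma(\#_6K)=0$. Hence \eqref{cover} shows that $P$ is spin, $H_1(P;\Z_2)=0$ and $\sigma(P)=-96$. Also $\chi(P)=2\cdot13+107=133$, so $b_2(P)=132$ and $b^+(P)=18$.

The closed manifold $Z=N\cup P$, with the glued involution $\iota$, now satisfies the hypotheses of Proposition~\ref{closed}. But $b(Z,\iota)\le b^+(N)+(18-12)=8$, a contradiction.
\end{proof}

\end{document}
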